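\documentclass[prl,twocolumn,letterpaper,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\ket}[1]{\ensuremath{| #1 \rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1 |}}
\newcommand{\prj}[1]{\ensuremath{| #1 \rangle \langle #1 |}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cm}{C_{\mathrm{mon}}}

\begin{document}

\title{Optimal unravelings of two-qubit entanglement:
a complete classification for independent baths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all cases in which continuous monitoring can reproduce the
concurrence of two qubits that start in a pure entangled state and couple to
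independent Markovian baths. An optimal unraveling exists if and only if the
evolved density matrix is singular, or the baths mirror each other up to a
local filter matched to the initial state. In every other case all monitoring
schemes, including nonlocal and adaptive ones, overestimate the concurrence at
every positive time up to disentanglement. The optimal unraveling conjecture
thus fails even for a Bell state in identical thermal baths. We also obtain
optimal unravelings for thermal and depolarizing noise that no diffusive scheme
can match and, for spontaneous emission at unequal rates, the smallest
attainable mean concurrence in closed form.
\end{abstract}
\maketitle

Noise degrades the entanglement on which quantum information protocols rely.
The loss is hard to quantify, because the entanglement of a mixed state is
defined by a minimum over all its pure state decompositions \cite{Woot98}. An
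observer who monitors the environment produces such decompositions physically,
as ensembles of quantum trajectories \cite{Nha04}, but cannot produce all of
them \cite{Wise01b}. Whether the minimizing one is within reach decides whether
mixed state entanglement can be obtained as an average over measurement
records. It also limits simulation methods whose cost is set by the
entanglement of the trajectories \cite{Vovk24,Cich25}.

Carvalho \emph{et al.}\ conjectured that an \emph{optimal} monitoring, whose
mean entanglement equals that of the mixed state at all times, exists for any
initial state and coupling \cite{Carv07}. Viviescas \emph{et al.}\ proved this,
up to the disentanglement time, for the concurrence of two qubits that decay
spontaneously at equal rates \cite{Vivi10}. Separate measurements on each bath
cannot reproduce disentanglement at a finite time \cite{Voge10,Masc11}, but
this leaves open what joint measurements on two baths can do. For these,
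Guevara and Viviescas derived bounds from diffusive unravelings, exact in some
cases, and noted that the realizability of the optimal decomposition is not
clear in general \cite{Guev14}. Later work minimizes entanglement one time step
at a time \cite{Vovk24,Cich25}, which is exact for a dephasing Bell pair but
not in general \cite{Vovk24}. To our knowledge, there is neither a criterion
for the existence of an optimal unraveling nor an obstruction that covers all
joint, adaptive measurements of two baths.

In this paper we give a necessary and sufficient criterion, valid for every
pure entangled state of two qubits and every pair of local Lindblad generators.
It has three consequences. First, the conjecture fails for standard noise
models, and it then fails at each single instant, even if the measurement is
tailored to that instant. Second, optimal unravelings exist well beyond the
setting of \cite{Vivi10}: for a family of states at any temperature, and for
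all states under equal depolarizing noise. These cannot be diffusive. Finally,
the result of \cite{Vivi10} depends on the equality of the two decay rates. For
arbitrary rates we find the exact minimum over all monitoring schemes, and a
measurement that attains it.

Consider two noninteracting qubits, prepared in an entangled state
$\ket{\Psi_0}=\sum_{ab}\psi_{ab}\ket{ab}$, which evolve into
$\rho_t=\Lambda_t\prj{\Psi_0}$ with
$\Lambda_t=e^{t\cL_1}\otimes e^{t\cL_2}$. The time independent generators have
the general Lindblad form \cite{Lind76}
\begin{equation}
\label{eq:LME}
\cL_n X=K_nX+XK_n^\dagger+\sum_k J_{nk}XJ_{nk}^\dagger\,,
\end{equation}
with $K_n=-iH_n-\frac12\sum_kJ_{nk}^\dagger J_{nk}$ and $n=1,2$. We take the
$J_{nk}$ traceless, which only requires a redefinition of $H_n$. We identify a
state vector with its $2\times2$ matrix of amplitudes, so that $A\otimes B$
acts as $\Psi\mapsto A\Psi B^{\mathsf T}$ and the concurrence is
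$c(\Psi)=2|\det\Psi|$. The concurrence $C(\rho)$ of a mixed state is the
smallest average of $c$ over its decompositions \cite{Woot98}. The
disentanglement time $t_s\in(0,\infty]$ is the first zero of $C(\rho_t)$.

To cover all measurement strategies at once, we call an \emph{unraveling} any
random process of pure states $\pi_t=\prj{\Psi_t}$ that starts at
$\ket{\Psi_0}$ and obeys
\begin{equation}
\label{eq:unr}
E_s\,\pi_t=\Lambda_{t-s}\,\pi_s\,,\qquad s\le t\,.
\end{equation}
Here $E_s$ is the ensemble average conditioned on the record up to time $s$,
and $E\equiv E_0$. This is the realizability condition of Wiseman and Vaccaro
\cite{Wise01b}, without their requirement of stationarity. It holds for every
monitoring that keeps the conditional state pure and leaves the master equation
unchanged, whether by jumps or diffusion, local or joint, fixed or adaptive.
Conversely, the field emitted during $[s,t]$ purifies $\Lambda_{t-s}\pi_s$, and
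any decomposition of a state can be prepared by measuring its purifying system
\cite{Hugh93}. On any finite set of times, a process obeying \eqref{eq:unr} is
therefore generated by measuring the successive time bins of the output.

The best that monitoring can achieve at time $t$ is
\begin{equation}
\label{eq:Cmon}
\Cm(t)=\min_{\text{unravelings}}E\,c(\Psi_t)\ \ge\ C(\rho_t)\,,
\end{equation}
and an unraveling is optimal at $t$ if $E\,c(\Psi_t)=C(\rho_t)$. The minimum is
attained. Indeed, the space of all paths is a product of compact spaces, so the
probability laws on it form a weakly compact set. Equation \eqref{eq:unr},
tested against continuous functions of finitely many states up to time $s$,
selects a closed subset, on which $E\,c(\Psi_t)$ is continuous.

We write $[A]$ for the map $X\mapsto AXA^\dagger$, and identify
$\rho=\sum_j\prj{\Psi_j}$ with the map $\sum_j[\Psi_j]$ through the
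Choi--Jamio\l{}kowski isomorphism. A dagger on a map denotes the
Hilbert--Schmidt adjoint, so that $[A]^\dagger=[A^\dagger]$. In particular,
$[A]$ is self-adjoint exactly when $A$ is Hermitian up to a phase. The dynamics
now reads
\begin{equation}
\label{eq:AB}
\Lambda_t\rho=\cA_t\,\rho\,\cB_t^\dagger\,,\qquad
\cA_t=e^{t\cL_1},\quad \cB_t=e^{t\bar\cL_2},
\end{equation}
where $\bar\cL_2$ is built from the complex conjugates $\bar K_2$ and
$\bar J_{2k}$. We say that the \emph{mirror condition} holds if there are a
positive definite matrix $P$ and invertible matrices $G_t$ such that, for all
$t\ge0$,
\begin{equation}
\label{eq:mirror}
\Psi_0=PG_0^\dagger\,,\qquad \cB_t\,[G_0]=[G_t]\,\cA_t\,.
\end{equation}
Our main result is the following classification.
\begin{enumerate}
\item[(a)] \emph{If $\rho_t$ is singular for some $t>0$, separate homodyne
detection of the output channels, with fixed phases, is optimal at all times.}
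\item[(b)] \emph{If the mirror condition holds, there is an unraveling that is
optimal at all times, including $t\ge t_s$.}
\item[(c)] \emph{In all other cases, $\Cm(t)>C(\rho_t)$ for every finite $t$
with $0<t\le t_s$.}
\end{enumerate}
Entanglement of formation is a strictly increasing, convex function of
concurrence \cite{Woot98}. By Jensen's inequality, the gap in (c) carries over
to that measure.

The proof uses two tools. The first is the variational form of concurrence due
to Verstraete \cite{Vers02}. For invertible $G$, write $\Psi=NG^\dagger$. Then
\begin{equation}
\label{eq:w}
w_G(\Psi)\equiv|\det G|\left(|\tr N|^2-\tr N^\dagger N\right)\le c(\Psi)\,,
\end{equation}
with equality if and only if $N\ge0$ up to a phase. To see this, let $s_1,s_2$
be the singular values of $N$. One has
$2|\det N|=(s_1+s_2)^2-\tr N^\dagger N$ and $|\tr N|\le s_1+s_2$, with equality
in just that case. Being a Hermitian form, $w_G$ extends linearly to mixed
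states, and $w_G(\rho)\le C(\rho)$. We write $w$ for $w_G$ with $G=\openone$.

Every $\rho$ of full rank has the normal form
$\rho=\frac12\sum_{\mu=0}^3p_\mu[A\sigma_\mu B]$ \cite{Vers01}. Here
$\sigma_0=\openone$, the other $\sigma_\mu$ are the Pauli matrices,
$\det A=\det B=1$, and $p_0\ge\dots\ge p_3$ are the numbers in Wootters'
formula $C=\max\{0,p_0-p_1-p_2-p_3\}$ \cite{Woot98}. The choice
$G^\dagger=(A^\dagger)^{-1}B$ turns the four terms into
$N=A\sigma_\mu A^\dagger$, and gives $w_G(\rho)=p_0-p_1-p_2-p_3$. This
combination is continuous in $\rho$. Hence, if $\rho_t$ has full rank and
$t\le t_s$, some $G$ with $\det G=1$ satisfies $w_G(\rho_t)=C(\rho_t)$.

The second tool is the real quadratic form
$Q_\tau(N)=w(\cA_\tau[N]\cA_\tau^\dagger)$ on Hermitian matrices, for
$\tau\ge0$. Insert the spectral decomposition $N=\sum_ax_a\prj{e_a}$ and a
Kraus form $\cA_\tau=\sum_j[A_j]$, with $\sum_jA_j^\dagger A_j=\openone$.
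Summing \eqref{eq:w} over the matrices $A_jNA_l^\dagger$ gives
\begin{equation}
\label{eq:Q}
Q_\tau(N)=\sum_{a,b}x_ax_b\big\|\cA_\tau(\ket{e_a}\bra{e_b})\big\|^2
-\sum_ax_a^2\,,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. The terms with $a=b$ add up to
at most $\sum_ax_a^2$, since a purity cannot exceed one. If $N$ is indefinite,
the terms with $a\ne b$ are strictly negative, since $\cA_\tau$ is invertible.
Therefore
\begin{equation}
\label{eq:sign}
Q_\tau(N)\ge0\quad\Longrightarrow\quad N\ge0\ \text{ or }\ N\le0\,.
\end{equation}

Let us start with (a). Put $J_{nk}(s)=e^{-sK_n}J_{nk}e^{sK_n}$, and let
$\mathfrak a_n$ be the algebra generated by $\openone$ and all $J_{nk}(s)$,
$s\in\mathbb R$. By the Dyson series in the jump terms of \eqref{eq:LME}, the
range of $\rho_t$ for $t>0$ is the linear span of
$e^{tK_1}\mathfrak a_1\Psi_0\mathfrak a_2^{\mathsf T}e^{tK_2^{\mathsf T}}$.
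The restriction to ordered jump times in $[0,t]$ does not reduce this span,
because the products are analytic in those times. The rank of $\rho_t$ is thus
the same for all $t>0$. It equals the dimension of the span of
$\mathfrak a_1\mathfrak b$, where
$\mathfrak b=\Psi_0\mathfrak a_2^{\mathsf T}\Psi_0^{-1}$.

For $2\times2$ matrices, $AB+BA$ is a linear combination of $\openone$, $A$ and
$B$, so this span is itself an algebra. If $\rho_t$ is singular it is a proper
subalgebra, and by Burnside's theorem its elements have a common eigenvector
$x$. Choose local bases with $x\propto\ket0$ and
$\Psi_0^{-1}x\propto\ket1$. Then $\psi_{11}=0$, and $\mathfrak a_1$ and
$\mathfrak a_2$ are upper triangular. So is $K_n$ if some $J_{nk}\ne0$: the
vector $e^{sK_n}\ket0$ is an eigenvector of $J_{nk}$ for all $s$, and a nonzero
traceless matrix has at most two eigendirections. If qubit $n$ has no bath, we
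remove $K_n$ by a local rotating frame. Thus $\rho_t$ is singular precisely
when, in suitable bases, $\psi_{11}=0$ and all $J_{nk}$ and $K_n$ are upper
triangular, so that $\ket{11}$ is never populated.

Now choose the phase of each $J_{nk}$ so that its diagonal is real. Homodyne
detection is described by the linear equation \cite{Wise01}
\begin{equation}
\label{eq:lin}
d\ket\phi=\sum_n\Big(K_n\,dt+\sum_kJ_{nk}\,d\xi_{nk}\Big)\ket\phi\,,
\end{equation}
with independent real Wiener increments $d\xi_{nk}$, each operator acting on
its own qubit. Physical probabilities carry the weight $\|\phi\|^2$. As $c$ is
homogeneous of degree two, $E\,c(\Psi_t)$ is the unweighted Wiener average of
$c(\phi)$. Here $\phi_{11}=0$, so $c(\phi)=2|\phi_{01}\phi_{10}|$. Each of these
two amplitudes obeys a scalar linear equation with real noise coefficients, and
therefore has a deterministic phase. It follows that
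$E\,c(\Psi_t)=2|\bra{01}\rho_t\ket{10}|$. No decomposition does better, by the
triangle inequality, since all its members are orthogonal to $\ket{11}$. This
proves (a).

We turn to (b). By \eqref{eq:w}, it is enough to keep $N\ge0$ on every
trajectory, where $\Psi_t=NG_t^\dagger$. The mirror condition implies
$\cB_{t-s}[G_s]=[G_t]\cA_{t-s}$, and hence
\begin{equation}
\label{eq:step}
\Lambda_{t-s}[NG_s^\dagger]=\cA_{t-s}[N]\cA_{t-s}^\dagger\,[G_t^\dagger]\,.
\end{equation}
For Hermitian $N$, the family of matrices $M=A_jNA_l^\dagger$ is closed under
taking adjoints, and
\begin{equation*}
[M]+[M^\dagger]=\tfrac12[M+M^\dagger]+\tfrac12[i(M-M^\dagger)]\,.
\end{equation*}
The state \eqref{eq:step} is therefore a finite sum $\sum_r[N_rG_t^\dagger]$
with Hermitian $N_r$.

To make the $N_r$ positive, and to keep this possible at later steps, we look
ahead to a final time. Fix any $T$ with $\kappa\equiv w_{G_T}(\rho_T)\ge0$, and
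define for $t\le T$
\begin{equation}
\label{eq:R}
R_t(N)=|\det G_T|\,Q_{T-t}(N)-\kappa\,\|NG_t^\dagger\|^2\,.
\end{equation}
This is the value of $w_{G_T}-\kappa\tr$ on the state reached at time $T$ from
the unnormalized vector $NG_t^\dagger$ at time $t$. Thus $R_0(P)=0$, and
$R_s(N)=0$ implies $\sum_rR_t(N_r)=0$.

We make each term of this sum vanish by the rotation argument of Wootters
\cite{Woot98}. If not all terms vanish, two of them, $r$ and $r'$, have
opposite signs. The replacement
\begin{equation*}
\begin{split}
N_r&\to\cos\theta\,N_r+\sin\theta\,N_{r'}\,,\\
N_{r'}&\to\cos\theta\,N_{r'}-\sin\theta\,N_r
\end{split}
\end{equation*}
preserves both Hermiticity and the mixed state, and makes $R_t(N_r)$ zero for
some $\theta\in(0,\pi/2)$. After finitely many rotations $R_t(N_r)=0$ for all
$r$. Then $Q_{T-t}(N_r)\ge0$, and \eqref{eq:sign} shows that $N_r\ge0$ up to an
irrelevant sign.

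Iterating this step over any finite set of times in $[0,T]$ gives an adaptive
measurement all of whose branches saturate \eqref{eq:w} with $G=G_t$. At each
of these times $E\,c(\Psi_t)=w_{G_t}(\rho_t)\le C(\rho_t)$, so the measurement
is optimal. In particular, the first zero of the continuous, initially positive
function $w_{G_t}(\rho_t)$ is $t_s$, and we obtain the evolution law
\begin{equation}
\label{eq:law}
C(\rho_t)=|\det G_t|\,Q_t(P)\,,\qquad t\le t_s\,.
\end{equation}
If $t_s$ is finite we take $T=t_s$. All branches are then product states at
$t_s$, and separate measurements of the two baths keep them so afterwards. If
$t_s=\infty$, any $T$ is allowed.

For each finite set of times, the path laws that obey \eqref{eq:unr} and are
optimal on that set thus form a nonempty closed set. These sets shrink as times
are added, so by compactness they have a common element. It is an unraveling
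that is optimal at all times, which proves (b).

It remains to prove (c). Assume that $\rho_t$ has full rank for $t>0$, and that
some unraveling is optimal at one finite time $T\in(0,t_s]$. We show that the
mirror condition follows. Choose $G$ with $\det G=1$ and
$w_G(\rho_T)=C(\rho_T)$, and write $\Psi_T=N_TG^\dagger$. Optimality forces
equality in \eqref{eq:w}, so almost surely $N_T\ge0$, after a choice of phase.
Conditioning on the record up to $T-\tau$, with $\Psi\equiv\Psi_{T-\tau}$, gives
\begin{equation}
\label{eq:cond}
E_{T-\tau}\big([N_T]\big)=\cA_\tau[\Psi]\,\cC_\tau^\dagger\,,\qquad
\cC_\tau=[G^{-1}]\cB_\tau\,.
\end{equation}
This map is almost surely self-adjoint and has $w\ge0$, as each $[N_T]$ does.
In terms of $\cS_\tau=\cA_\tau^{-1}\cC_\tau$, self-adjointness reads
\begin{equation}
\label{eq:S}
[\Psi]\,\cS_\tau^\dagger=\cS_\tau\,[\Psi^\dagger]\,.
\end{equation}
The deterministic map $\cS_\tau$ compares the two baths. Our aim is to show
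that it is a filter, that is, of the form $[F]$ with $F$ invertible.

For this we use the Lorentz geometry of a qubit, as in \cite{Vers01}. Let
$\eta X=\tilde X=(\tr X)\openone-X$ be the adjugate of $X$. On Hermitian
matrices, $\langle X,Y\rangle=\frac12\tr X\tilde Y$ is the Minkowski product.
The adjoint with respect to it is $\cS^\sharp=\eta\cS^\dagger\eta$, and
$[A]^\sharp=[\tilde A]$. The maps $[F]$ with $\det F=1$ are exactly the proper
orthochronous Lorentz transformations.

Since $\cS_0=[G^{-1}]$, the product $\cS_\tau\cS_\tau^\sharp$ tends to the
identity as $\tau\to0$. For small $\tau$ the binomial series defines
$\cH_\tau=(\cS_\tau\cS_\tau^\sharp)^{1/2}=\cH_\tau^\sharp$, and
$\cH_\tau^{-1}\cS_\tau$ is a Lorentz transformation close to $[G^{-1}]$. Hence
\begin{equation}
\label{eq:polar}
\cS_\tau=\cH_\tau[F_\tau]\,,\qquad F_\tau\to G^{-1}\quad(\tau\to0)\,.
\end{equation}
We claim that $N=\Psi F_\tau^\dagger$ is almost surely, up to a phase, a
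\emph{Hermitian eigenvector} of $\cH_\tau$. We drop the index $\tau$ while
checking this.

Suppose first that $\Psi$ is entangled, and rescale it so that $|\det N|=1$.
The map $\cU=[N]\eta$ has the inverse $\eta[\tilde N]=[N^\dagger]\eta$. Since
$\cH^\dagger=\eta\cH\eta$, Eq.~\eqref{eq:S} becomes $\cU\cH=\cH\cU^{-1}$, or
equivalently $\cU^{-1}\cH=\cH\cU$. Therefore
\begin{equation*}
\cU\cH^2=\cH\cU^{-1}\cH=\cH^2\cU\,.
\end{equation*}
As $\cH$ is a power series in $\cH^2-\openone$, it also commutes with $\cU$.
Then $\cU=\cU^{-1}$, which means $[N]=[N^\dagger]$, and we may take $N$
Hermitian. The identity $N\tilde X+X\tilde N=2\langle N,X\rangle\openone$ gives
\begin{equation*}
\cU X=N\tilde XN=2\langle N,X\rangle N-(\det N)X\,.
\end{equation*}
So $\cH$ commutes with a rank one map whose range is spanned by $N$, and $N$ is
an eigenvector of $\cH$.

Suppose next that $\Psi=uv^\dagger$ is a product state. The map \eqref{eq:cond}
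is then $X\mapsto\omega\tr(\omega'X)$, with $\omega=\cA(uu^\dagger)$ and
$\omega'=\cC(vv^\dagger)$. Self-adjointness requires $\omega'=\lambda\omega$
with $\lambda>0$, and then $w=-2\lambda\det\omega$. Since $w\ge0$, we have
$\omega=yy^\dagger$ for some vector $y$. Every Kraus operator $A$ of $\cA$ thus
satisfies $\det(Au,y)=0$, where the two vectors are the columns of a matrix.
Because $\det(Au,y)=\det(u,\tilde Ay)$, it follows that
$\cA^\sharp(yy^\dagger)\propto uu^\dagger$. In the same way
$\cC^\sharp(yy^\dagger)\propto vv^\dagger$. All these maps are invertible, so
$\cS(vv^\dagger)\propto uu^\dagger$ and
$\cS^\sharp(uu^\dagger)\propto vv^\dagger$. Hence $uu^\dagger$ is an
eigenvector of $\cH^2$, and so of $\cH$. By \eqref{eq:polar}, $Fv\propto u$ and
$N\propto uu^\dagger$, which completes the proof of the claim.

Now assume that $\cH_\tau$ is not a multiple of the identity along some
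sequence $\tau\to0$. On a subsequence its normalized traceless part converges
to a traceless map $\cD=\cD^\sharp\ne0$. By \eqref{eq:unr},
\begin{equation*}
E\|\pi_T-\pi_{T-\tau}\|^2
=2-2E\tr(\pi_{T-\tau}\Lambda_\tau\pi_{T-\tau})\to0\,,
\end{equation*}
so $\pi_{T-\tau}\to\pi_T$ almost surely on a further subsequence. The claim
then implies that $N_T$ is almost surely an eigenvector of $\cD$. Eigenvectors
of $\cD$ with different eigenvalues are orthogonal in the Minkowski product,
whereas $\langle X,Y\rangle>0$ for linearly independent $X,Y\ge0$. All the
$N_T$ therefore belong to one eigenvalue. They span the Hermitian matrices,
because $\rho_T$ has full rank. So $\cD$ is a multiple of the identity, which
is a contradiction.

Thus $\cS_\tau$ is a filter for all small $\tau>0$; equivalently, it is
invertible and its Choi matrix is positive and of rank one. This Choi matrix is
Hermitian, nonzero and analytic for all real $\tau$. Its $2\times2$ minors
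vanish on an interval, hence everywhere, and its single nonzero eigenvalue
cannot change sign. So $\cS_\tau$ is a filter for all real $\tau$, and we may
define $G_t$ by
\begin{equation*}
[G_t]=\cS_{T-t}^{-1}=\cB_{t-T}[G]\cA_{T-t}\,.
\end{equation*}
These matrices satisfy $\cB_t[G_0]=[G_t]\cA_t$. Write $\Psi_0=PG_0^\dagger$.
Equation \eqref{eq:S} at $\tau=T$ shows that $P$ is Hermitian, for a suitable
phase of $G_0$. It is invertible, and $Q_T(P)=w_G(\rho_T)\ge0$. By
\eqref{eq:sign}, $P$ is definite, and we absorb its sign in $G_0$. This is the
mirror condition, and (c) is proved.

The mirror condition can be tested without solving the master equation. Put
$\cJ_1(t)=\sum_k[J_{1k}(t)]$ and $\cJ_2(t)=\sum_k[\bar J_{2k}(t)]$. The second
part of \eqref{eq:mirror} is equivalent to
\begin{equation}
\label{eq:test}
\cJ_2(t)=[G_0]\,\cJ_1(t)\,[G_0^{-1}]\quad\text{for all }t\ge0\,,
\end{equation}
and then $G_t=e^{t\bar K_2}G_0e^{-tK_1}$ up to a phase. Indeed, $\cJ_1(t)$ and
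$\cJ_2(t)$ generate $[e^{-tK_1}]\cA_t$ and $[e^{-t\bar K_2}]\cB_t$, so
\eqref{eq:test} is sufficient. Conversely, set
$g_t=e^{-t\bar K_2}G_te^{tK_1}$, with a smooth choice of phase. Differentiating
\eqref{eq:mirror} shows that $\cJ_2-[g_t]\cJ_1[g_t^{-1}]$ equals the map
$X\mapsto kX+Xk^\dagger$, with $k=\dot g_tg_t^{-1}$. In the basis
$X\mapsto\sigma_\mu X\sigma_\nu$, the first map contains only terms with
$\mu,\nu\ne0$, and the second contains none of these. Both vanish, so $[g_t]$
is constant and \eqref{eq:test} follows.

Let us apply the classification to standard environments. We take $H_n=0$ and
nonzero rates, and write $z=\psi_{01}\psi_{10}/(\psi_{00}\psi_{11})$ when the
denominator does not vanish.

For thermal baths the Lindblad operators are $\sqrt{\gamma_n^-}\sigma_-$ and
$\sqrt{\gamma_n^+}\sigma_+$, with $\sigma_-=\ket0\bra1$ and
$\delta_n=\gamma_n^--\gamma_n^+>0$. They have no common eigenvector, so case
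(a) does not occur. We find
\begin{equation*}
\cJ_n(t)=\gamma_n^-e^{-\delta_nt}[\sigma_-]
+\gamma_n^+e^{\delta_nt}[\sigma_+]\,.
\end{equation*}
Equation \eqref{eq:test} requires $\delta_1=\delta_2$ and
$G_0\propto\mathrm{diag}(g,1)$, with $\gamma_2^\mp=|g|^{\pm2}\gamma_1^\mp$.
Together these force $|g|=1$. An optimal unraveling therefore exists if and
only if the baths are identical, $|\psi_{01}|=|\psi_{10}|$, and $0\le z<1$. For
identical baths at any finite, nonzero temperature, every entangled state
$\psi_{00}\ket{00}+\psi_{11}\ket{11}$ has an optimal unraveling, while the Bell
state $(\ket{01}+\ket{10})/\sqrt2$ has none.

For dephasing, $J_n=\sqrt{\gamma_n}\sigma_z$, case (a) occurs when one of the
four amplitudes vanishes. Otherwise \eqref{eq:test} requires
$\gamma_1=\gamma_2$ and a diagonal or antidiagonal $G_0$. The states
$PG_0^\dagger$ are then those with $0<z<1$ or $z>1$, respectively. Since $z=1$
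describes product states, an optimal unraveling exists exactly when an
amplitude vanishes, or when $\gamma_1=\gamma_2$ and $z>0$.

For depolarizing noise, $J_{nk}=\sqrt{\gamma_n}\sigma_k$ with $k=1,2,3$, case
(a) does not occur. Conjugation by $G_0$ acts on the Pauli matrices as some
$O\in SO(3,\mathbb C)$, and \eqref{eq:test} reads
$\gamma_2\openone=\gamma_1OO^\dagger$. Taking determinants gives
$\gamma_1=\gamma_2$. For equal rates any unitary $G_0$ will do, and the polar
decomposition brings \emph{every} entangled $\Psi_0$ to the form
$PG_0^\dagger$.

In the thermal and depolarizing cases that satisfy the mirror condition, no
diffusive unraveling is optimal at $t_s$, not even an adaptive one. Here $t_s$
is finite, because $\rho_t$ tends to a product state of full rank. Optimality
at $T=t_s$ and Eq.~\eqref{eq:cond}, with $G=G_{t_s}$, would give
$\Psi_t=N_tG_t^\dagger$ with $N_t$ Hermitian and $Q_{t_s-t}(N_t)=0$ for
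$0<t<t_s$. The zeros of this form span the Hermitian matrices, as $\rho_t$ has
full rank. By \eqref{eq:sign} they contain no two-dimensional subspace, since
any such subspace contains a nonzero traceless matrix. The form is thus
nondegenerate, for a kernel vector and another zero would span such a subspace.
The trajectories would then lie on a smoothly moving two-dimensional surface,
and their noise would have at most two real directions.

However, the Hermitian covariance of the noise is the same for all diffusive
unravelings \cite{Wise01}. Its rank is the dimension of the span of the
$J_{nk}\ket{\Psi_t}$ modulo $\ket{\Psi_t}$, and it cannot exceed the number of
real noise directions. The states $\Psi_t$ are entangled: these channels have
no pure outputs, so \eqref{eq:Q} is negative on matrices of rank one. For
depolarizing noise the covariance therefore has rank three. For thermal noise
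it has rank three unless $\Psi_t$ is diagonal or antidiagonal, which for
definite $N_t$ means that $N_t$ is diagonal. Full rank of $\rho_t$ prevents
this from holding almost surely. In both cases we reach a contradiction.

Finally, we compute the gap in (c) exactly for spontaneous emission,
$J_n=\sqrt{\gamma_n}\sigma_-$. Let $\gamma=(\gamma_1+\gamma_2)/2$,
$c_0=c(\Psi_0)$, and
\begin{equation*}
b_t=|\psi_{11}|^2\sqrt{(1-e^{-\gamma_1t})(1-e^{-\gamma_2t})}\,.
\end{equation*}
The four Kraus vectors of the two damping channels give the Wootters numbers
$e^{-\gamma t}b_t$ (twice) and
$e^{-\gamma t}\big(\sqrt{c_0^2+4b_t^2}\pm c_0\big)/2$. For any pure initial
state, therefore,
\begin{equation}
\label{eq:CAD}
C(\rho_t)=e^{-\gamma t}\max\{0,\,c_0-2b_t\}\,.
\end{equation}
We show that, in contrast,
\begin{equation}
\label{eq:CmAD}
\Cm(t)=e^{-\gamma t}
\max\big\{0,\,c_0-2V|\psi_{11}|^2(1-e^{-\gamma t})\big\}\,,
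\end{equation}
where $V=\sqrt{\gamma_1\gamma_2}/\gamma$ is the overlap of the photon wave
packets $\sqrt{\gamma_n}e^{-\gamma_nt/2}$ emitted by the two qubits.

For the lower bound take any unraveling, and let $m(t)=E\,c(\Psi_t)$. By
\eqref{eq:unr}, $E_t\,c(\Psi_{t+h})\ge C(\Lambda_h\pi_t)$. Apply \eqref{eq:CAD}
with $\Psi_t$ as the initial state, and use $1-e^{-\gamma_nh}\le\gamma_nh$ and
$\bra{11}\rho_t\ket{11}=|\psi_{11}|^2e^{-2\gamma t}$. Averaging gives
\begin{equation*}
e^{\gamma(t+h)}m(t+h)\ge
e^{\gamma t}m(t)-2V|\psi_{11}|^2\gamma h\,e^{-\gamma t}\,.
\end{equation*}
Summing over steps of length $h\to0$ shows that $m(t)$ is at least the right
hand side of \eqref{eq:CmAD}.

The bound is reached by the optical setup of Ref.~\cite{Vivi10}, in which the
two outputs interfere on a balanced beam splitter and both ports are homodyned.
It realizes \eqref{eq:lin} with complex increments satisfying
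$d\xi_n\,d\bar\xi_{n'}=\delta_{nn'}dt$, $d\xi_n^2=0$ and
$d\xi_1d\xi_2=e^{i\theta}dt$, where $\theta$ is set by a phase shifter. Then
$\phi_{11}=\psi_{11}e^{-\gamma t}$, and It\^o's rule shows that $q=2\det\phi$
evolves without noise,
\begin{equation*}
\dot q=-\gamma q-2V\gamma\,e^{i\theta}\psi_{11}^2\,e^{-2\gamma t}\,.
\end{equation*}
Choose $\theta$ so that $e^{i\theta}\psi_{11}^2$ has the phase of $q(0)$. If
$q$ reaches zero, measure the two outputs separately from then on. The mean
concurrence is $|q|$, which equals \eqref{eq:CmAD} at all times.

For $V=1$, Eqs.~\eqref{eq:CAD} and \eqref{eq:CmAD} coincide, and we recover the
result of \cite{Vivi10}. For $V<1$ and
$2V|\psi_{11}|^2\le c_0<2|\psi_{11}|^2$ they differ qualitatively: $\rho_t$
becomes separable at a finite time, yet no monitoring ever resolves it into
product states.

The classification (a)--(c) decides the optimal unraveling problem for the
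concurrence of two qubits in independent Markovian baths. Where it is negative,
the obstacle is the time ordering of the measurement, since a collective
measurement of the entire stored output could prepare any decomposition
\cite{Hugh93}. The measurements of case (b) are constructed here for arbitrary
finite time bins, and the continuous time process is obtained by compactness. A
linear optics implementation of them remains open, as do the size of the gap
for general baths and the extension to interacting qubits and larger systems.

\end{document}
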